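\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\A}{\widehat{\mathcal A}}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\widetilde U}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
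\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fusion rules for weight and Whittaker modules]{On fusion rules for weight and Whittaker modules of the Weyl vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fusion rules for the Weyl vertex algebra are known for spectral flows of the vacuum module and of relaxed modules. We determine them for all irreducible modules which are weight modules for the infinite Weyl algebra, including those with infinite-dimensional weight spaces, and for Whittaker modules. The parameters need not be generic, and the third module is arbitrary. For weight modules the answer is given by sign patterns of real rational functions, and all Catalan numbers occur as fusion coefficients. We prove that the known fusion ring loses associativity as soon as any one of the new weight modules is added to it.
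\end{abstract}
\maketitle

\section{Introduction}

For a rational vertex algebra, fusion rules can be read off from the Verlinde formula \cite{H}. In the non-rational case they are known only in examples, and a basic one is the Weyl vertex algebra $M$, or $\beta\gamma$ system. Its fusion rules were predicted by D. Ridout and S. Wood \cite{RW}. D. Adamovi\'c and V. Pedi\'c \cite{AP} proved that
\begin{equation}\label{AP}
\rho_{\ell_1}(\U(\lambda))\times\rho_{\ell_2}(\U(\mu))=\rho_{\ell_1+\ell_2}(\U(\lambda+\mu))+\rho_{\ell_1+\ell_2-1}(\U(\lambda+\mu))
\end{equation}
for $\lambda,\mu,\lambda+\mu\notin\Z$, where $\U(\lambda)$ is a relaxed module and $\rho_\ell$ is the spectral flow. R. Allen and S. Wood \cite{AW} then constructed a rigid braided tensor category from these modules (with real $\lambda$) and computed all its fusion products, including the case $\lambda+\mu\in\Z$. A. Ballin and W. Niu \cite{BN} enlarged it to a braided tensor category closed under extensions. The irreducible modules in all these fusion rules belong to the set
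$$\mathcal I=\{\rho_\ell(M),\ \rho_\ell(\U(\lambda))\mid \ell\in\Z,\ \lambda\in\C\setminus\Z\}.$$
It was proposed in \cite{AP} to extend the fusion ring by the modules of \cite{FGM} with infinite-dimensional weight spaces, and by the Whittaker modules of \cite{ALPY}. We know of no earlier result on this problem, and we solve it here.

Our first result concerns holonomic modules and their multiplicity (Subsection \ref{sub-hol}). This class contains both families just mentioned.

\begin{theorem}\label{thm-exist}
Assume that $W_1,W_2$ are holonomic $M$--modules. Then the fusion product $W_1\boxtimes W_2$ exists in the category of all $M$--modules. It is holonomic, hence of finite length, and $\mult(W_1\boxtimes W_2)\le\mult(W_1)\mult(W_2)$.
\end{theorem}

Write the modes of the generating fields as $x_i=a^*(-i)$ and $\partial_i=a(i)$. We call an $M$--module \emph{toric} if all $x_i\partial_i$ act semisimply, that is, if it is a weight module in the sense of \cite{FGM}. The irreducible toric modules are
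$$\U(p)=\bigotimes_{i\in\Z}U(p_i),\qquad U(\circ)=\C[x],\quad U(\bullet)=\C[\partial],\quad U(\lambda)=x^\lambda\C[x^{\pm1}].$$
Each label $p_i$ is $\circ$, $\bullet$ or a number in $\C\setminus\Z$, with $p_i=\bullet$ for $i\ll0$ and $p_i=\circ$ for $i\gg0$. The set $\mathcal I$ corresponds to the sequences $(\dots,\bullet,\bullet,*,\circ,\circ,\dots)$ with one arbitrary entry. We use the same notation with integer labels, which give reducible modules.

Fix irreducible modules $W_1=\U(p^1)$ and $W_2=\U(p^2)$. For $f\in\R[t,t^{-1},(t-1)^{-1}]$, let $y_{(1,i)}(f)$ and $y_{(2,i)}(f)$ be the $i$-th Laurent coefficients of $f$ at $t=1$ and at $t=0$. Give the index $r=(j,i)$ the label $p^j_i$. Let $E_\bullet$ be the set of indices labelled $\bullet$, and $E$ the finite set of indices whose label is a number $\lambda_r$. For $\sigma\in\{\pm\}^E$ define
\begin{align*}
C_\sigma&=\{f\mid y_r(f)=0\ (r\in E_\bullet),\ \ \sigma_ry_r(f)\ge0\ (r\in E)\},\\
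C_{\sigma,k}&=\{\textstyle\lim_{t\to\infty}t^{-k}f(t)\mid f\in C_\sigma,\ \deg f\le k\}\qquad(k\in\Z),\\
\kappa_\sigma(r)&=\min\{\deg f\mid f\in C_\sigma,\ y_r(f)\ne0\},\qquad \nu_k(\sigma)=\textstyle\sum_{\kappa_\sigma(r)=k}\lambda_r .
\end{align*}
Let $q_k(\sigma)$ be $\bullet$, $\circ$ or $\nu_k(\sigma)$ according as $C_{\sigma,k}$ is $\{0\}$, $\R$ or a half-line. We call $\sigma$ \emph{positive} if no $C_{\sigma,k}$ equals $\R_{\le0}$.

The space $\EE=\bigotimes_{r\in E}(\C s_+\oplus\C s_-)$ has the two bases
$$s_\sigma=\bigotimes_{r}s_{\sigma_r},\qquad h_\sigma=\bigotimes_r\big(s_++e^{\sigma_r\pi\ii\lambda_r}s_-\big).$$
Put $\bS_k^\pm=\spn\{s_\sigma\mid\mp1\notin C_{\sigma,k}\}$ and $\bH_k^\pm=\spn\{h_\sigma\mid\pm1\in C_{\sigma,k}\}$, and for $\nu\notin\Z$ set
\begin{gather*}
\EE_k(\bullet)=\bS_k^+\cap\bS_k^-,\qquad \EE_k(\circ)=\bH_k^+\cap\bH_k^-,\\
\EE_k(\nu)=\{s\in\bS_k^+\mid s+s'\in\bH_k^+\text{ and }e^{2\pi\ii\nu}s+s'\in\bH_k^-\text{ for some }s'\in\bS_k^-\}.
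\end{gather*}
We prove the following fusion rules.

\begin{theorem}\label{thm-main}
Assume that $W_1,W_2$ are irreducible toric modules. Then we have:
\begin{enumerate}
\item $W_1\boxtimes W_2$ has the same composition factors as $\bigoplus_{\sigma\ \mathrm{positive}}\U(q(\sigma))$.
\item For every irreducible toric module $\U(q)$,
$$N^{\U(q)}_{W_1,W_2}=\dim\bigcap_{k\in\Z}\EE_k(q_k),$$
and $N^{W_3}_{W_1,W_2}=0$ for every other irreducible $M$--module $W_3$.
\item Call the parameters \emph{generic} if no $q_k(\sigma)$ is an integer, and if $\nu(\sigma)\equiv\nu(\sigma')$ modulo integers only when $\kappa_\sigma=\kappa_{\sigma'}$. In this case $W_1\boxtimes W_2$ is isomorphic to the direct sum in \textup{(1)}.
\end{enumerate}
\end{theorem}

Formula \eqref{AP} is a case of (3) with $|E|=2$. In general the fusion coefficients are unbounded, and we obtain every Catalan number (Corollary \ref{cor-catalan}). Products with a Whittaker module are computed in Theorem \ref{thm-whit}.

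Thus the irreducible toric modules span a commutative fusion algebra. One would like it to be a ring. This fails in the strongest possible way.

\begin{theorem}\label{thm-nonass}
Assume that $W$ is an irreducible toric module which is not in $\mathcal I$. Then for all large $s$,
$$\rho_s(M)\times\big(\rho_{-s}(M)\times W\big)\ne W=\big(\rho_s(M)\times\rho_{-s}(M)\big)\times W,$$
and the same holds for $\boxtimes$.
\end{theorem}

This confirms, already for toric modules, the expectation in \cite{BN} that the category of all $M$--modules is not a tensor category under fusion. We note that \cite{AP} calls a module weight if only $L(0)$ and the charge operator are semisimple. Such a module need not be toric. If it is not, we obtain only Theorem \ref{thm-exist}, and only when the module is holonomic.

The proofs reduce intertwining operators to a problem on a finite Weyl algebra, and then construct all of them as asymptotic expansions of the distributions $\prod_r(\pm y_r)_+^{\lambda_r}$. Several ideas come from elsewhere. Theorem \ref{thm-exist} is an analogue of the finiteness results of W. Nahm \cite{Na} and M. Miyamoto \cite{Mi}. The limit that we take is a Gr\"obner deformation \cite{SST}, or equivalently a form of nearby cycles. Lemma \ref{lem-system} uses generators as in the quiver $D$--modules of \cite{KV}. The subspaces $\bS_k^\pm,\bH_k^\pm$ were suggested by the hyperbolic sheaves of M. Kapranov and V. Schechtman \cite{KS} and by their specializations \cite{FKS}. We do not use results from these papers.

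\section{Fusion rules and fusion products}

By a module we mean a weak module, with no grading assumed. For a vector space $W$, let
$$W\{z\}=\bigoplus_\alpha z^\alpha W((z))[\log z],$$
where $\alpha$ runs over a fixed set of representatives of $\C/\Z$. An \emph{intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ is a linear map $I:W_1\otimes W_2\to W_3\{z\}$ which satisfies the Jacobi identity and the $L(-1)$--derivative property \cite{FHL}. The dimension of the space of such maps is denoted by $N^{W_3}_{W_1,W_2}$. By skew-symmetry it is symmetric in $W_1,W_2$. We write $W_1\times W_2=\sum N^{W_3}_{W_1,W_2}W_3$, where $W_3$ runs over all irreducible modules, and extend this product bilinearly.

A \emph{fusion product} $W_1\boxtimes W_2$ is a module representing the functor which sends an arbitrary module $W_3$ to the space of intertwining operators of type $\binom{W_3}{W_1\,W_2}$. If it exists, then $N^{W_3}_{W_1,W_2}=\dim\Hom(W_1\boxtimes W_2,W_3)$.

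\section{The Weyl vertex algebra}

\subsection{Restricted and holonomic modules}\label{sub-hol}
The Weyl algebra $\A$ has generators $x_i,\partial_i$ $(i\in\Z)$, whose only non-zero commutators are $[\partial_i,x_i]=1$. The vertex algebra $M$ is generated by the fields $a(t)=\sum\partial_it^{-i-1}$ and $a^*(t)=\sum x_it^i$. Its modules are the restricted $\A$--modules: each vector is killed by $\partial_i$ for $i\gg0$ and by $x_i$ for $i\ll0$. We have
$$L(-1)=\sum_j j\,x_j\partial_{j-1},\qquad [L(0),x_j]=jx_j,\qquad[L(0),\partial_j]=-j\partial_j.$$
For $b\in\{a,a^*\}$ and $f\in\C((t))$, put $b[f]=\Res_tf(t)b(t)$. Then $[a[f],a^*[g]]=\Res_tfg$ and $[L(-1),b[f]]=-b[\partial_tf]$.

Let $D_n$ be the subalgebra generated by $x_i,\partial_i$ with $-n\le i<n$. Let $\Omega_n(W)$ be the $D_n$--module of vectors of $W$ killed by $\partial_i$ $(i\ge n)$ and $x_i$ $(i<-n)$. The functor $\Omega_n$ has the left adjoint
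$$\Ind_nN=N\otimes\C[x_i\mid i\ge n]\otimes\C[\partial_i\mid i<-n].$$
One has $\Omega_n\Ind_nN=N$, and every submodule of $\Ind_nN$ is induced from a submodule of $N$.

We call $W$ \emph{holonomic} if $W=\Ind_nN$ for some $n$ and some holonomic $D_n$--module $N$. Then $\mult W$ denotes the multiplicity of $N$ for the Bernstein filtration, which does not depend on $n$. Multiplicity is additive in exact sequences, multiplicative in external tensor products, and a positive integer on non-zero holonomic modules. We shall use Bernstein's criterion \cite[Chapter 10]{Co}. Suppose that a module over the $d$-th Weyl algebra has an exhaustive filtration $B_j$, compatible with the Bernstein filtration, with $\dim B_j\le cj^d/d!+O(j^{d-1})$. Then it is holonomic of multiplicity at most $c$.

\subsection{Toric and Whittaker modules}
By the classification in \cite{FGM}, the irreducible toric modules are the modules $\U(p)$ of the Introduction, and numerical labels matter only modulo $\Z$. The module $\U(p)$ is cyclic, with one relation for each $i$:
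\begin{equation}\label{relations}
\partial_iv_0=0\ \ (p_i=\circ),\qquad x_iv_0=0\ \ (p_i=\bullet),\qquad x_i\partial_iv_0=p_iv_0\ \ (p_i\in\C).
\end{equation}
It is holonomic of multiplicity $2^m$, where $m$ is the number of numerical labels. We write $\U(p_0,\dots,p_d)$ if $p_i=\bullet$ for $i<0$ and $p_i=\circ$ for $i>d$. Then $M=\U(\circ)$, and $\U(\lambda)$, $\U(\lambda,\mu)$ are the modules considered in \cite{AP}. The spectral flow $\rho_{-s}$ moves all labels $s$ places to the right.

Let $\chi=(\chi^a,\chi^{a^*})$ be a pair of functionals on $\C((t))$, each a finite linear combination of the coefficients of $t^i$, $i\ge0$. We denote by $W^\chi$ the module $W$ on which $b[f]$ acts as $b[f]+\chi^b(f)$. The modules $M^\chi$ are the Whittaker modules of \cite{ALPY}.

\subsection{Intertwining operators}
Let $\mathcal R=\C[z^{\pm1},t^{\pm1},(t-z)^{-1}]$. For $f\in\mathcal R$, let $f_1$ and $f_2$ be the Laurent expansions in $t$ of $f(z+t)$ and $f(t)$. Let $f_\infty\in\C[t^{\pm1}]((z))$ be the expansion of $f$ in $z$. On $\W=(W_1\otimes W_2)[z^{\pm1}]$ consider the operators
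$$\hat b[f]=b[f_1]\otimes1+1\otimes b[f_2],\qquad\nabla=\partial_z+L(-1)\otimes1.$$
They satisfy
\begin{equation}\label{comm}
[\hat a[f],\hat a^*[g]]=(\Res_{t=0}+\Res_{t=z})fg,\qquad[\nabla,\hat b[f]]=\hat b[\partial_zf].
\end{equation}

\begin{lemma}\label{lem-jacobi}
Intertwining operators of type $\binom{W_3}{W_1\,W_2}$ are the $\C[z^{\pm1}]$--linear maps $I:\W\to W_3\{z\}$ such that $I\,\hat b[f]=b[f_\infty]\,I$ for all $b$ and $f$, and $I\,\nabla=\partial_z\,I$.
\end{lemma}
\begin{proof}
The second condition is the derivative property. The first one, for $f=t^m(t-z)^l$, is the Jacobi identity for $b$ written in components. By Dong's lemma, the Jacobi identity for the generators implies it for all of $M$ (cf. \cite{Li}).
\end{proof}

\section{Existence of fusion products}\label{sec-exist}

Assume that $W_j=\Ind_nN_j$ for $j=1,2$, with $n\ge1$. Put
$$K=\{k\in\Z\mid-2n\le k<2n\},\qquad D=D_{2n},\qquad\M=(N_1\otimes N_2)[z^{\pm1}].$$
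For $j\in\Z$ let $P_{2j}=t^j(t-z)^j$ and $P_{2j+1}=t^{j+1}(t-z)^j$. The families $P_k$ and $1/P_{k+1}$ are $\C[z^{\pm1}]$--bases of $\mathcal R$, and they are dual for the residue pairing in \eqref{comm}. Hence
$$\hat\partial_k=\hat a[P_k],\qquad\hat x_k=\hat a^*[1/P_{k+1}]$$
make $\W$ a restricted $\A$--module. By the Chinese remainder theorem, for every $m$ the operators $\hat x_k,\hat\partial_k$ with $-2m\le k<2m$ have the same $\C[z^{\pm1}]$--span on $(\Omega_mW_1\otimes\Omega_mW_2)[z^{\pm1}]$ as the generators of $D_m\otimes D_m$. So $\M\subset\Omega_{2n}\W$ generates $\W$, and therefore $\W=\Ind_{2n}\M$.

The following operator is well defined on restricted modules:
$$Q=\sum_{j\in\Z}j\,(x_{2j}\partial_{2j-1}+x_{2j+1}\partial_{2j}+z\,x_{2j+1}\partial_{2j-1}).$$
Let $\hat Q$ be the same expression in $\hat x_k,\hat\partial_k$, and put $\nabla^0=\nabla-\hat Q$.

\begin{lemma}\label{lem-straight}
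The operator $\nabla^0$ preserves $\M$ and commutes with $D$. Let $N=\Omega_{2n}W_3$. Intertwining operators of type $\binom{W_3}{W_1\,W_2}$ correspond, naturally in $W_3$, to $D[z^{\pm1}]$--linear maps $\Phi:\M\to N\{z\}$ with $\Phi\nabla^0=\partial_z\Phi$.
\end{lemma}
\begin{proof}
We have $\partial_zP_{2j}=-jP_{2j-1}$ and $\partial_zP_{2j+1}=-j(P_{2j}+zP_{2j-1})$. Thus $[Q,\cdot\,]$ acts on the $\partial_k$ by the same matrix as $\partial_z$ acts on the $P_k$. By duality, the same holds for the $x_k$ and the $1/P_{k+1}$. So \eqref{comm} shows that $\nabla^0$ commutes with all $\hat x_k,\hat\partial_k$, and in particular it preserves $\M=\Omega_{2n}\W$.

Define $\Theta\in\End(W_3)[[z]]$ by $\Theta(0)=1$ and $\partial_z\Theta=\Theta Q$. Then
$$\Theta\partial_k\Theta^{-1}=a[(P_k)_\infty],\qquad\Theta x_k\Theta^{-1}=a^*[(1/P_{k+1})_\infty],$$
because both sides solve the same differential system and agree at $z=0$. Put $\Phi=\Theta^{-1}I$. The conditions of Lemma \ref{lem-jacobi} now say that $\Phi$ is $\A[z^{\pm1}]$--linear and that $\partial_z\Phi=\Phi\nabla-Q\Phi=\Phi\nabla^0$. It remains to restrict $\Phi$ to $\M$ and use the adjunction.
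\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Let $N$ be any $D$--module and $\Phi:\M\to N\{z\}$ a map as in Lemma \ref{lem-straight}. Let $N_\Phi\subset N$ be the submodule spanned by all coefficients of $\Phi$. We claim that $N_\Phi$ is holonomic of multiplicity at most $c=\mult N_1\mult N_2$.

Let $\Lambda=\bigoplus_\alpha z^\alpha N[[z]][\log z]$, and let $\overline\M$ be the image of $\Phi(\M)\cap\Lambda$ in $\Lambda/z\Lambda$. Take a good filtration $B_j$ of the $D_n\otimes D_n$--module $N_1\otimes N_2$. The images $\overline B_j$ of $\Phi(B_j[z^{\pm1}])\cap\Lambda$ form an exhaustive filtration of $\overline\M$, compatible with the Bernstein filtration of $D$. Vectors of $\Lambda$ which are independent modulo $z\Lambda$ are independent over $\C[z^{\pm1}]$, so $\dim\overline B_j\le\dim B_j$. By Bernstein's criterion, $\overline\M$ is holonomic and $\mult\overline\M\le c$.

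Consider the $D$--map $\Lambda/z\Lambda=\bigoplus_\alpha z^\alpha N[\log z]\to N$ given by $z^\alpha\mapsto1$, $\log z\mapsto0$. Let $z^\alpha(\log z)^jv$ be a term of some $\Phi(m)$. After multiplying $m$ by a power of $z$, we may assume that $\alpha$ is one of the chosen representatives. Modulo $z\Lambda$, the series $\Phi(m)$ is a finite sum, so a polynomial in $z\partial_z$ isolates its part in $z^\alpha N[\log z]$. Applying $(z\partial_z-\alpha)^j$ then gives an element which maps to $j!\,v$. Since $\Phi(\M)$ is stable under $z\partial_z$, this element lies in $\overline\M$. So $N_\Phi$ is a quotient of $\overline\M$, and the claim follows.

Choose $\Phi$ with $\mult N_\Phi$ maximal. For any other map $\Phi':\M\to N'\{z\}$, the module $N_{\Phi\oplus\Phi'}\subset N_\Phi\oplus N'$ projects onto $N_\Phi$. The kernel has multiplicity zero, so $N_{\Phi\oplus\Phi'}$ is the graph of a homomorphism $N_\Phi\to N'$. This is the unique homomorphism carrying $\Phi$ to $\Phi'$. By Lemma \ref{lem-straight}, $\Ind_{2n}N_\Phi$ is the fusion product.
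\end{proof}

\section{Distributions and the construction of intertwining operators}

In this section $W_1,W_2$ are irreducible toric modules. We keep the notation of Section \ref{sec-exist} and put $\N=\Omega_{2n}(W_1\boxtimes W_2)$, so that $\mult\N\le2^{|E|}$. Adding even integers to the $\lambda_r$ does not affect Theorem \ref{thm-main}, so we assume $\re\lambda_r>0$.

\subsection{Expansions}
Let $V$ be the real span of the functions $P_k|_{z=1}$, $k\in K$. It has two systems of coordinates: the $y_{(j,i)}$ with $-n\le i<n$, and the $X_k$ dual to the $P_k$. From now on we intersect $C_\sigma$ with $V$, and keep in $E_\bullet$ only the indices with $-n\le i<n$. Let $F_k=\spn\{P_j\mid j\le k\}\subset V$. Then $C_{\sigma,k}=X_k(C_\sigma\cap F_k)$ for $k\in K$. Also $C_{\sigma,k}=\{0\}$ for $k<-2n$, and $C_{\sigma,k}=\R$ for $k\ge2n$.

Setting $z=1$ makes $\cL=N_1\otimes N_2$ an irreducible module over $D$. Here $D$ is the algebra of polynomial differential operators on $V$, with $x_k=X_k$. In the coordinates $y_r$, the module $\cL$ is the tensor product of the modules $U(\cdot)$ given by the labels. It is generated by any of the vectors
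$$m^\mu=\prod_{r\in E}y_r^{\mu_r}\prod_{r\in E_\bullet}\delta(y_r),\qquad\mu\in\lambda+\Z^E.$$
Put $\theta=\sum_{k\in K}kx_k\partial_k$. An \emph{expansion} in a $D$--module $N$ is a linear map $\varphi:\cL\to N\{z\}$ such that
\begin{equation}\label{expansion}
\varphi(x_km)=z^kx_k\varphi(m),\qquad\varphi(\partial_km)=z^{-k}\partial_k\varphi(m),\qquad z\partial_z\varphi(m)=\theta\varphi(m).
\end{equation}

\begin{lemma}
The space $\Hom_D(\N,N)$ is naturally isomorphic to the space of expansions in $N$.
\end{lemma}
\begin{proof}
The operator $\Delta=L(0)\otimes1+1\otimes L(0)-z\partial_z$ is semisimple on $\M$, and setting $z=1$ maps each of its eigenspaces bijectively onto $\cL$. The operators $\hat x_k,\hat\partial_k,z,\nabla^0$ have $\Delta$--degrees $k,-k,-1,1$. Hence $z\nabla^0-\theta+\Delta$ commutes with $D$, $z$ and $\Delta$. By Schur's lemma for $\cL$, it is a scalar $c$. Fix an eigenvalue $h$ of $\Delta$, and let $\tilde m$ be the lift of $m\in\cL$ to its eigenspace. Then $\varphi(m)=z^{h-c}\Phi(\tilde m)$ turns the conditions of Lemma \ref{lem-straight} into \eqref{expansion}.
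\end{proof}

For $J\subset E$, let $m_J=m^\mu$, where $\mu_r=\lambda_r-1$ for $r\in J$ and $\mu_r=\lambda_r$ otherwise. Set
$$V_J=\{f\in V\mid y_r(f)=0\text{ for }r\in J\cup E_\bullet\},\qquad R(J)=\{k\in K\mid V_J\cap F_k=V_J\cap F_{k-1}\}.$$

\begin{lemma}\label{lem-system}
Assume that $\varphi$ satisfies the first two relations in \eqref{expansion}. Let $\psi$ be the column with entries $\psi_J=z^{\sum_{k\in R(J)}k}\varphi(m_J)$. Then there are scalar matrices $A_k$ and matrices $B_k$ over $D[z]$ such that
$$x_k\partial_k\psi=(A_k+zB_k)\psi\qquad(k\in K).$$
\end{lemma}
\begin{proof}
For $r\in E\setminus J$, let $k(J,r)$ be the least $k$ such that $y_r\ne0$ on $V_J\cap F_k$. Then $R(J\cup r)=R(J)\sqcup\{k(J,r)\}$. The congruences below are modulo $z\sum_{J'}D[z]\psi_{J'}$.

Let $k\in R(J)$. Then some linear form $g=X_k+\sum_{j>k}c_jX_j$ vanishes on $V_J$, so $g=\sum_{r\in J\cup E_\bullet}g_ry_r$ and $gm_J=\sum_{r\in J}g_rm_{J\setminus r}$. The form $g$ vanishes on $F_{k-1}$ and equals $g_ry_r$ on $V_{J\setminus r}$. So $g_r\ne0$ implies $k(J\setminus r,r)\ge k$. Applying $\varphi$, we get
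$$x_k\psi_J\equiv\sum_{r\in J,\ k(J\setminus r,r)=k}g_r\psi_{J\setminus r}.$$

Let $k\notin R(J)$. Then $V_J$ contains some $f=P_k+\sum_{j<k}c_jP_j$. The derivative of $m_J$ along $f$ is $\sum_{r\in E\setminus J}\lambda_ry_r(f)m_{J\cup r}$, and $y_r(f)\ne0$ implies $k(J,r)\le k$. Hence
$$\partial_k\psi_J\equiv\sum_{r\in E\setminus J,\ k(J,r)=k}\lambda_ry_r(f)\psi_{J\cup r}.$$
Each of the two congruences applies to the terms on the right side of the other. Combining them, and using $x_k\partial_k=\partial_kx_k-1$ when $k\in R(J)$, proves the lemma.
\end{proof}

\begin{corollary}\label{cor-finite}
Each $x_k\partial_k$ acts locally finitely on $\N$. In particular, all composition factors of $W_1\boxtimes W_2$ are toric.
\end{corollary}
\begin{proof}
The $x_k\partial_k$--finite vectors form a submodule $\N'$, and $\N/\N'$ has no non-zero finite vectors. Consider the expansion in $\N/\N'$ given by the quotient map. If it were non-zero, a coefficient $\psi_0$ of a lowest power of $z$ in $\psi$ would satisfy $x_k\partial_k\psi_0=A_k\psi_0$. Its entries would be finite vectors, which is impossible.
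\end{proof}

\subsection{Homogeneous distributions}\label{sub-dist}
Let $\G_1$ be the space of tempered distributions on $\R$ which are finite under $x\partial$. Let $\sS^\pm\subset\G_1$ consist of those supported in $\pm x\ge0$, and $\sH^\pm$ of those whose Fourier transform is supported in $\pm\xi\ge0$. These are submodules for the first Weyl algebra.

We recall some facts from \cite[Sections 3.2 and 7.1]{Ho}. The spaces $\sS^\pm$ and $\sH^\pm$ are spanned by the $\nu$--derivatives of the entire families $x_\pm^\nu/\Gamma(\nu+1)$ and $(x\pm\ii0)^\nu$, respectively. Moreover, $(x\pm\ii0)^\nu=x_+^\nu+e^{\pm\pi\ii\nu}x_-^\nu$ for $\nu\notin\Z$. An element of $\sH^\pm$ is determined by its restriction to either open half-line, and every restriction of an element of $\G_1$ occurs. Hence
\begin{equation}\label{transversal}
\G_1=\sS^\epsilon\oplus\sH^{\epsilon'}\qquad\text{for all signs }\epsilon,\epsilon'.
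\end{equation}
Let $\tau$ be the composition of $e^{\pi\ii x\partial}$ with the reflection $x\mapsto-x$, and let $T=\tau^2=e^{2\pi\ii x\partial}$. Both commute with $x$ and $\partial$. The formula for $(x\pm\ii0)^\nu$ gives
\begin{equation}\label{tau}
\tau\sS^+\subset\sS^-,\qquad(1+\tau)\sS^+\subset\sH^+,\qquad(T+\tau)\sS^+\subset\sH^-.
\end{equation}
The irreducible weight modules are realized in $\G_1$ as follows, where $\nu\notin\Z$:
\begin{equation}\label{realize}
U(\bullet)=\sS^+\cap\sS^-,\qquad U(\circ)=\sH^+\cap\sH^-,\qquad U(\nu)=\{s\in\sS^+\mid Ts=e^{2\pi\ii\nu}s\}.
\end{equation}
The spaces $\Hom(U(\cdot),\G_1)$ have bases given by $\delta$; by $1$; and by $x_+^\nu$, $(x-\ii0)^\nu$, respectively.

Let $\mathcal S'$ be the space of tempered distributions on $V$, and $\G\subset\mathcal S'$ the submodule of vectors finite under all $x_k\partial_k$. A non-zero polynomial in $x\partial$ has a finite-dimensional kernel on $\mathcal S'(\R)$, so $\G=\G_1^{\otimes K}$. We write $\sS_k^\pm,\sH_k^\pm,\tau_k,T_k$ for the above objects in the $k$-th variable. By Corollary \ref{cor-finite} and left exactness of $\Hom$,
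\begin{equation}\label{upper}
\Hom_D(\N,\mathcal S')=\Hom_D(\N,\G),\qquad\dim\Hom_D(\N,\G)\le\mult\N\le2^{|E|}.
\end{equation}

\subsection{Construction of intertwining operators}
We identify $\EE$ with $\Hom_D(\cL,\mathcal S')$ by
$$s_\sigma(m^\mu)=\prod_{r\in E}\sigma_r^{\mu_r-\lambda_r}(\sigma_ry_r)_+^{\mu_r}\prod_{r\in E_\bullet}\delta(y_r).$$
Then $h_\sigma(m^\mu)=\prod_{r\in E}(y_r+\ii\sigma_r0)^{\mu_r}\prod_{r\in E_\bullet}\delta(y_r)$. For $\phi\in\EE$ and $0<z\le1$, let $\phi_z(m)$ be the distribution obtained from $\phi(m)$ by the substitution $x_k\mapsto z^kx_k$. The family $\phi_z$ satisfies \eqref{expansion}.

\begin{lemma}
As $z\to0$, each $\phi_z(m)$ has an asymptotic series $\hat\phi(m)\in\mathcal S'\{z\}$, and $\hat\phi$ is an expansion.
\end{lemma}
\begin{proof}
All estimates are understood after pairing with a test function. The computation in Lemma \ref{lem-system} applies to $\phi_z$. It gives $z\partial_z\psi=(A+zB)\psi$, with $A$ a scalar matrix and $B$ a matrix over $D[z]$. Since $\phi(m_J)$ is tempered, $\psi=O(z^{-c})$ with $c$ independent of the test function.

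Suppose that $\psi$ is a finite sum of terms $z^\alpha(\log z)^ju$, $u\in\mathcal S'$, up to $O(z^s)$. Then $zB\psi$ has this form up to $O(z^{s+1})$. By variation of constants, $\psi$ has this form up to $O(z^{s+1/2})$. The new coefficients are weak limits of tempered distributions, so they lie in $\mathcal S'$. Iteration gives an asymptotic series with exponents in $\operatorname{Spec}A+\Z_{\ge0}$. The powers of $\log z$ are bounded, since $\alpha-A$ is invertible for all but finitely many $\alpha$. Finally, $m_\emptyset$ generates $\cL$, and the relations \eqref{expansion} pass to asymptotic series.
\end{proof}

We now compute leading terms. Fix $\sigma$ and write $\kappa=\kappa_\sigma$. The spaces
$$G_k=\{f\in F_k\cap V_\emptyset\mid y_r(f)=0\text{ for all }r\in E\text{ with }\kappa(r)>k\}$$
depend only on $\kappa$, and $C_\sigma\cap F_k\subset G_k$. Choose decompositions $G_k=G_{k-1}\oplus Z_k$, also depending only on $\kappa$. For $u=\sum u_k\in V_\emptyset=\bigoplus Z_k$, put
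$$Y_r(u)=y_r(u_{\kappa(r)}),\qquad\Xi_k(u)=X_k(u_k),\qquad\Gamma_\sigma=\{u\mid\sigma_rY_r(u)>0\text{ for all }r\in E\}.$$

\begin{lemma}\label{lem-cone}
The open cone $\Gamma_\sigma$ is non-empty, and $\Xi=(\Xi_k)$ vanishes on its closure only at $0$. If $k\in\kappa(E)$, then $C_{\sigma,k}$ is a half-line. Otherwise $C_{\sigma,k}$ is the linear space $X_k(Z_k)$.
\end{lemma}
\begin{proof}
Choose $f^k\in C_\sigma\cap F_k$ with $y_r(f^k)\ne0$ whenever $\kappa(r)\le k$. The sum over $k$ of the $Z_k$--components of $f^k$ lies in $\Gamma_\sigma$.

Let $u\in\overline\Gamma_\sigma$. Then $u_k+cf^{k-1}\in C_\sigma\cap F_k$ for $c\gg0$. If $X_k(u_k)=0$, this vector lies in $C_\sigma\cap F_{k-1}\subset G_{k-1}$, so $u_k=0$. The same observation gives $C_{\sigma,k}=\Xi_k(\overline\Gamma_\sigma)$, which equals $X_k(Z_k)$ if $k\notin\kappa(E)$.

Now let $k=\kappa(r)$ and $u\in\Gamma_\sigma$. Then $\Xi_k(u)\ne0$. If some $u'\in\overline\Gamma_\sigma$ had $\Xi_k(u')=-\Xi_k(u)$, then $u_k+u'_k=0$, contradicting $\sigma_rY_r(u+u')>0$. So $C_{\sigma,k}$ is a half-line.
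\end{proof}

Put $\omega_\kappa(\mu)=\sum_r\kappa(r)\mu_r+\sum_kk(\dim Z_k-1)$ and $Y^\mu=\prod_r|Y_r|^{\lambda_r}Y_r^{\mu_r-\lambda_r}$.

\begin{lemma}\label{lem-leading}
Assume that $\mu\in\lambda+\Z_{\ge0}^E$. Then $\hat s_\sigma(m^\mu)$ equals $z^{\omega_\kappa(\mu)}\ell_{\sigma,\mu}$ plus terms whose exponents have larger real part. Here
$$\langle\ell_{\sigma,\mu},\eta\rangle=\int_{\Gamma_\sigma}Y(u)^\mu\,\eta(\Xi(u))\,du\qquad(\eta\in C_c^\infty)$$
for a Lebesgue measure $du$ on $V_\emptyset$. Moreover, $T_k\ell_{\sigma,\mu}=e^{2\pi\ii\nu_k(\sigma)}\ell_{\sigma,\mu}$.
\end{lemma}
\begin{proof}
The value of $(s_\sigma)_z(m^\mu)$ on $\eta$ is
$$z^{-\sum_{k\in K}k}\int_{C_\sigma}y(f)^\mu\,\eta\big((z^{-k}X_k(f))_k\big)\,df.$$
Substitute $f=\sum z^ku_k$. The forms $z^{-\kappa(r)}y_r(f)$ and $z^{-k}X_k(f)$ are linear in $u$ and polynomial in $z$, and at $z=0$ they equal $Y_r(u)$ and $\Xi_k(u)$.

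The support of the integrand in $u$ stays bounded as $z\to0$. Otherwise, normalizing and passing to a limit would give $0\ne u\in\overline\Gamma_\sigma$ with $\Xi(u)=0$, contrary to Lemma \ref{lem-cone}. By dominated convergence, $z^{-\omega_\kappa(\mu)}(s_\sigma)_z(m^\mu)$ tends to $\ell_{\sigma,\mu}$. This determines the beginning of the asymptotic series. Rescaling $u_k$ shows that $\ell_{\sigma,\mu}$ is homogeneous in $x_k$ of degree $\sum_{\kappa(r)=k}\mu_r+\dim Z_k-1$, which lies in $\nu_k(\sigma)+\Z$.
\end{proof}

Choose $w\in\Z_{>0}^E$ such that $\kappa\mapsto\sum_r\kappa(r)w_r$ is injective on $K^E$, and order the functions $\kappa$ by this number. Let $\EE_{>\kappa}=\spn\{s_\sigma\mid\kappa_\sigma>\kappa\}$.

\begin{proposition}\label{prop-iso}
The map $\phi\mapsto\hat\phi$ is an isomorphism $\EE\to\Hom_D(\N,\G)$, and $\mult\N=2^{|E|}$. Under this isomorphism,
\begin{equation}\label{triangular}
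T_ks_\sigma\in e^{2\pi\ii\nu_k(\sigma)}s_\sigma+\EE_{>\kappa_\sigma}.
\end{equation}
\end{proposition}
\begin{proof}
Consider $\mu=\lambda+\gamma+jw$ with $\gamma\in\Z_{\ge0}^E$. For fixed $\gamma$ and large $j$, the numbers $\re\omega_{\kappa}(\mu)$ are ordered in the same way as the $\kappa$.

Let $\phi=\sum c_\sigma s_\sigma\ne0$, and let $\kappa$ be the least $\kappa_\sigma$ with $c_\sigma\ne0$. Fix $\eta\ge0$ with $\eta(0)>0$. By Lemma \ref{lem-leading}, for large $j$ the coefficient of $z^{\omega_\kappa(\mu)}$ in $\hat\phi(m^\mu)$ takes on $\eta$ the value $\int Y^{\gamma+jw}\,d\varrho$. Here $\varrho$ is the image under $Y$ of the measure
$$\sum_{\kappa_\sigma=\kappa}c_\sigma1_{\Gamma_\sigma}|Y|^\lambda\,\eta(\Xi)\,du.$$
It is a finite, compactly supported measure on $\R^E$ with no mass on the coordinate hyperplanes. It is non-zero, since the non-empty cones $\Gamma_\sigma$ map to different orthants.

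We claim that for some $\gamma$ this value is non-zero for infinitely many $j$. Otherwise, for each $\gamma$ the Stone--Weierstrass theorem gives $\int Y^\gamma g(Y^w)\,d\varrho=0$ for all continuous $g$ with $g(0)=0$. Letting $g$ tend boundedly to the indicator function of $\R\setminus\{0\}$, we find that all moments of $\varrho$ vanish. This is impossible.

So $\hat\phi\ne0$, and \eqref{upper} gives the first two assertions. We have also shown the following, for each $\sigma$: a vector $\phi$ lies in $\EE_{>\kappa_\sigma}$ if and only if, for every $\gamma$ and all large $j$, all exponents in $\hat\phi(m^\mu)$ have real part greater than $\re\omega_{\kappa_\sigma}(\mu)$. The operator $T_k$ acts on an expansion coefficientwise. By Lemma \ref{lem-leading}, $(T_k-e^{2\pi\ii\nu_k(\sigma)})s_\sigma$ satisfies this criterion.
\end{proof}

\section{The calculation of fusion rules}

\subsection{Toric modules}
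We keep the notation of the previous section and identify $\EE$ with $\Hom_D(\N,\G)$.

\begin{proposition}\label{prop-support}
For $k\in K$ we have $\Hom_D(\N,\sS_k^\pm)=\bS_k^\pm$ and $\Hom_D(\N,\sH_k^\pm)=\bH_k^\pm$.
\end{proposition}
\begin{proof}
Let $\epsilon=\pm1$. The distributions $s_\sigma(m)$ are supported in $C_\sigma$, and the Fourier transforms of the $h_\sigma(m)$ are supported in the dual cone of $C_\sigma$.

Assume that $-\epsilon\notin C_{\sigma,k}$, so that $\epsilon X_k\ge0$ on $C_\sigma\cap F_k$. By the Farkas lemma, some form $\epsilon X_k+\sum_{j>k}c_jX_j$ is non-negative on $C_\sigma$. Hence $(s_\sigma)_z(m)$ is supported in
$$\epsilon x_k+\sum_{j>k}c_jz^{j-k}x_j\ge0.$$
For small $z$ it therefore vanishes on a given test function with compact support in $\epsilon x_k<0$. So all coefficients of $\hat s_\sigma$ lie in $\sS_k^\epsilon$.

Assume that $\epsilon\in C_{\sigma,k}$. Then $C_\sigma$ contains some $\epsilon P_k+\sum_{j<k}c_jP_j$. The Fourier transform of $(h_\sigma)_z(m)$ is supported in $\epsilon\xi_k+\sum_{j<k}c_jz^{k-j}\xi_j\ge0$. As before, all coefficients of $\hat h_\sigma$ lie in $\sH_k^\epsilon$.

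This proves the inclusions $\supset$. By definition $\dim\bS_k^\epsilon+\dim\bH_k^{-\epsilon}=\dim\EE$, while $\sS_k^\epsilon\cap\sH_k^{-\epsilon}=0$ by \eqref{transversal}. So the inclusions are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We begin with (2). Non-toric irreducible modules do not occur, by Corollary \ref{cor-finite}. For $k<-2n$, the space $\EE_k(q_k)$ is $\EE$ if $q_k=\bullet$, and is zero otherwise. For $k\ge2n$ the same holds with $\circ$ in place of $\bullet$. So both sides vanish unless $\U(q)$ is induced from the $D$--module $\bigotimes_{k\in K}U(q_k)$.

Embed this module in $\G$ by \eqref{realize}. The fusion rule is then the dimension of the space of $s\in\EE$ which satisfy the condition in \eqref{realize} in every variable. For the labels $\bullet$ and $\circ$, this condition is $s\in\EE_k(q_k)$ by Proposition \ref{prop-support}. Let $q_k=\nu$ and $s\in\bS_k^+$. By \eqref{transversal} and \eqref{tau}, the only $s'\in\bS_k^-$ with $s+s'\in\bH_k^+$ is $s'=\tau_ks$. Then $e^{2\pi\ii\nu}s+s'\in\bH_k^-$ if and only if $(T_k-e^{2\pi\ii\nu})s$ lies in $\bS_k^+\cap\bH_k^-=0$. This proves (2).

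For (1), let $\Pi_k$ be the projection of $\G$ onto $\sS_k^+$ along $\sH_k^-$. The operators $\Pi_k,T_k$ commute with $D$ and with each other. For a subquotient $\N'$ of $\N$, let $\ch\N'$ be the formal sum of their joint generalized eigenvalues on $\Hom_D(\N',\G)$, with multiplicities. We write $u^R[\nu]$ for the eigenvalue with $T_k=e^{2\pi\ii\nu_k}$, and with $\Pi_k=1$ exactly for $k\in R$. By Subsection \ref{sub-dist}, the character of $\bigotimes_kU(q_k)$ is
$$\ch(q)=[\nu]\prod_{q_k=\bullet}u_k\prod_{q_k\in\C}(1+u_k),$$
where $\nu_k=q_k$ for numerical labels and $\nu_k=0$ otherwise. For integer labels this formula gives the sum of the characters of the composition factors. Call a monomial $u^R[\nu]$ \emph{marked} if $R$ contains every $k$ with $\nu_k\notin\Z$. The character of an irreducible module contains exactly one marked monomial, and this monomial determines the module. So these characters are linearly independent.

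Equality holds in \eqref{upper}, so $\Hom_D(\cdot,\G)$ is exact on a composition series of $\N$. Hence $\ch\N$ is the sum of the characters of the composition factors.

On the other hand, let $R_\sigma=\{k\in K\mid-1\notin C_{\sigma,k}\}$. The image of $\prod_{k\in R}\Pi_k$ on $\EE$ is $\bigcap_{k\in R}\bS_k^+$, and it is spanned by the $s_\sigma$ with $R\subset R_\sigma$. By \eqref{triangular} and inclusion--exclusion,
$$\ch\N=\sum_\sigma u^{R_\sigma}[\nu(\sigma)].$$
It remains to show that
\begin{equation}\label{identity}
\sum_\sigma u^{R_\sigma}[\nu(\sigma)]=\sum_{\sigma\ \mathrm{positive}}\ch(q(\sigma)).
\end{equation}
Suppose first that $1$ and the $\lambda_r$ are linearly independent over $\mathbb Q$. By Lemma \ref{lem-cone}, $\nu_k(\sigma)\notin\Z$ exactly when $C_{\sigma,k}$ is a half-line. So the marked monomials on the left are those with $\sigma$ positive, and they correspond to the labels $q(\sigma)$. The left side is a sum of irreducible characters, so \eqref{identity} follows. For these parameters $[\nu(\sigma)]$ determines $\kappa_\sigma$. Hence \eqref{identity} remains true with $[\nu(\sigma)]$ replaced by a formal symbol $[\kappa_\sigma]$. It then no longer involves $\lambda$, so it holds for all parameters. This proves (1).

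For generic parameters, \eqref{triangular} shows that the $T_k$ are diagonalizable on $\EE$. The maps in $\EE$ have no common kernel on $\N$, because $\dim\EE=\mult\N$. So $e^{2\pi\ii x_k\partial_k}$, and hence $x_k\partial_k$, is semisimple on $\N$. A joint eigenvector generates a submodule whose joint eigenspaces are one-dimensional, with eigenvalues in a single coset $\nu+\Z^K$. This coset determines $\kappa_\sigma$, and hence $q(\sigma)$ by Lemma \ref{lem-cone}. All composition factors of the submodule are therefore isomorphic, so it is irreducible. This proves (3).
\end{proof}

\begin{remark}
Let $W_1=\rho_{\ell_1}(\U(\lambda))$ and $W_2=\rho_{\ell_2}(\U(\mu))$. The cones consist of the functions $(t-1)^{-\ell_1}t^{-\ell_2}g(t)$, where $g$ is a polynomial with prescribed signs at $0$ and $1$. The two positive $\sigma$ come from $g=1$ and $g=t-\frac12$, and we recover \eqref{AP}. If $\ell_1=\ell_2=0$ and $\lambda+\mu\in\Z$, then (1) gives the factors $M$, $\rho_{-1}(M)$ twice, and $\rho_{-2}(M)$. By (2), only $\rho_{-1}(M)$ has a non-zero fusion rule, equal to $1$. This agrees with \cite{AW}.
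\end{remark}

\subsection{Modules with infinite-dimensional weight spaces}

\begin{corollary}\label{cor-catalan}
Assume that $\lambda_i,\mu_i\notin\Z$, and put $\nu_i=\lambda_i+\mu_i$ and $\nu=\sum_i\nu_i$.
\begin{enumerate}
\item If $\nu_0,\nu_1,\nu\notin\Z$, then $\U(\lambda_0,\lambda_1)\boxtimes\U(\mu_0,\mu_1)$ is isomorphic to
$$\U(\nu_0,\nu_1)\oplus\U(\nu_0,\bullet,\nu_1)\oplus\rho_{-1}(\U(\nu))\oplus2\,\rho_{-2}(\U(\nu))\oplus\rho_{-3}(\U(\nu)).$$
\item For generic parameters, the coefficient of $\rho_{-d}(\U(\nu))$ in $\U(\lambda_0,\dots,\lambda_d)\times\U(\mu_0,\dots,\mu_d)$ is the Catalan number $\frac1{d+1}\binom{2d}d$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $C_\sigma$ consists of polynomials with prescribed signs of derivatives at $0$ and $1$. In (1), list the signs of $(f(0),f'(0);f(1),f'(1))$. The positive ones are
$$(++;++),\quad(+-;++),\quad(-+;++),\quad(--;++),\quad(+-;-+),\quad(++;-+),$$
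and they give the summands in the stated order.

In (2) we must count the positive $\sigma$ for which $\kappa_\sigma$ is constant and equal to $d$. They correspond to the bounded regions of the arrangement $f^{(i)}(0)=0$, $f^{(i)}(1)=0$ $(i<d)$ in the affine space of monic polynomials of degree $d$. By Zaslavsky's theorem \cite{Za}, their number is $|\sum_J(-1)^{|J|}|$, where $J$ runs over the sets of hyperplanes with a common point.

P\'olya's theorem \cite{Po} states that a set $J$ of such conditions is linearly independent on polynomials of degree less than $d$ if and only if, for each $j\le d$, at most $d-j$ of them have order $\ge j$. Such a set has a common point. If the inequality fails, take the largest $j$ for which it does. Exactly $d-j+1$ conditions then have order $\ge j$. By the same theorem they force $f^{(j)}=0$, so there is no common point.

Read the orders from $d-1$ down to $0$, and record a step $1$, $0$ or $-1$ when $J$ contains $0$, $1$ or $2$ conditions of that order. The sets $J$ to be counted become non-negative walks with two kinds of level step, ending at height $h=d-|J|$. By the reflection principle there are $\binom{2d}{d+h}-\binom{2d}{d+h+2}$ of them. The alternating sum over $h\ge0$ is $\binom{2d}d-\binom{2d}{d+1}$, as claimed.
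\end{proof}

The last count is a known beta invariant of a lattice path matroid (cf. \cite{BMN}).

\begin{proof}[Proof of Theorem \ref{thm-nonass}]
Theorem \ref{thm-main} gives $\rho_s(M)\boxtimes W'=\rho_s(W')$ for $W'\in\mathcal I$. Since also $M\boxtimes W=W$, the equality in the theorem holds. It suffices to show that all composition factors of $\rho_{-s}(M)\boxtimes W$ lie in $\mathcal I$ for large $s$. Indeed, a non-zero intertwining operator on a module of finite length induces one on some composition factor, so every irreducible quotient of $\rho_s(M)\boxtimes(\rho_{-s}(M)\boxtimes W)$ then lies in $\mathcal I$.

Let $W$ be induced from $D_n$, and let $s\ge2n$. The elements of $C_\sigma$ have the form $t^{-n}g$, where $g$ is a polynomial divisible by $(t-1)^s$. By the Vandermonde determinant, a non-zero such $g$ has at least $s+1$ non-zero coefficients. Hence any $j+1$ or fewer of the forms $y_{(2,i)}$, $-n\le i<n$, are independent on the space of all $t^{-n}g$ with $\deg g\le s+j$. A non-zero element of this space is killed by at most $j$ of them.

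Take $0\ne f\in C_\sigma$ of least degree $k_0$. The forms vanishing on $f$ are independent, so we can perturb $f$ in $C_\sigma$, keeping its degree, until $y_r(f)\ne0$ for all $r\in E$. Thus $\kappa_\sigma$ is constant and equal to $k_0$, and $q_k(\sigma)=\bullet$ for $k<k_0$. The forms labelled $\bullet$ are independent in degree $\le k_0$, so they have a common zero of any degree $k>k_0$, with any leading coefficient. Adding a large multiple of $f$ moves it into $C_\sigma$. Hence $q_k(\sigma)=\circ$ for $k>k_0$, and Theorem \ref{thm-main}(1) finishes the proof.
\end{proof}

For example, if $\lambda,\mu,\lambda+\mu\notin\Z$, then Theorem \ref{thm-main}(3) gives
$$\rho_{-1}(M)\times\U(\lambda,\mu)=\rho_{-1}(\U(\lambda+\mu))+\rho_{-2}(\U(\lambda+\mu)).$$
So $\rho_{-1}(M)$ is not a simple current among toric modules.

\subsection{Whittaker modules}
To $\chi_j$ we attach the polynomials $\alpha_j(s)=\chi_j^a(e^{st})$ and $\alpha_j^*(s)=\chi_j^{a^*}(e^{st})$. The next theorem covers the product of a Whittaker module with a toric module ($\chi_2=0$) and with another Whittaker module ($\U(p)=M$).

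\begin{theorem}\label{thm-whit}
Assume that $\U(p)$ is irreducible. Then $M^{\chi_1}\boxtimes\U(p)^{\chi_2}=0$ in each of the following cases:
\begin{enumerate}
\item $\alpha_1^*(-s)\alpha_2(s)\ne\alpha_1(-s)\alpha_2^*(s)$ as polynomials;
\item $\alpha_1^*\ne0$ and $p_i=\bullet$ for some $i\ge0$;
\item $\alpha_1\ne0$ and $p_i=\circ$ for some $i<0$.
\end{enumerate}
Otherwise $M^{\chi_1}\boxtimes\U(p)^{\chi_2}\cong\U(\bar p)^{\chi_1+\chi_2}$. Here $\bar p_i=\circ$ if $i\ge0$ and $\alpha_1^*\ne0$, $\bar p_i=\bullet$ if $i<0$ and $\alpha_1\ne0$, and $\bar p_i=p_i$ in the remaining cases.
\end{theorem}
\begin{proof}
Write the third module as $W^{\chi_1+\chi_2}$, and let $x_i,\partial_i$ denote the untwisted operators on $\U(p)$ and $W$. Let $w\in M^{\chi_1}$ be the Whittaker vector. By partial fractions and the PBW theorem, $\W$ is induced from $w\otimes\U(p)[z^{\pm1}]$, regarded as a module for the $\hat b[f]$ with $f\in\C[z^{\pm1},t^{\pm1}]$. So the first condition of Lemma \ref{lem-jacobi} amounts to its restriction to $\phi(v)=I(w\otimes v)$ and to such $f$. By \eqref{comm}, the second condition need only be checked on the generator $w\otimes v_0$.

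Put $g^b=\sum_{i\ge0}\chi_1^b(t^i)(t-z)^{-i-1}$. Then
$$L(-1)w=\big(a^*[(\partial_zg^a)_1]-a[(\partial_zg^{a^*})_1]\big)w.$$
Let $B(z)=a^*[g^a_\infty]-a[g^{a^*}_\infty]$. Its coefficients commute, and $[b[t^m],B]$ equals $\chi_1^b((z+t)^m)$ for $m\ge0$ and zero for $m<0$. Put
$$c_i=\chi_1^{a^*}((z+t)^{-i-1})\quad(i\ge0),\qquad d_i=\chi_1^a((z+t)^i)\quad(i<0),$$
and let $c_i=0$, $d_i=0$ for the other $i$. In terms of $\psi=e^{B(0)-B(z)}\phi$, the two conditions become
\begin{gather}
\psi(x_iv)=(x_i-c_i)\psi(v),\qquad\psi(\partial_iv)=(\partial_i-d_i)\psi(v),\label{whit1}\\
\partial_z\psi(v_0)=-\Big(\sum_ic_i'\partial_i-\sum_id_i'x_i+\varpi'\Big)\psi(v_0).\label{whit2}
\end{gather}
Here the prime denotes $\partial_z$, and $\varpi=\chi_2^{a^*}(g_2^a)-\chi_2^a(g_2^{a^*})$. This is the image of $\alpha_1^*(-s)\alpha_2(s)-\alpha_1(-s)\alpha_2^*(s)$ under $s^m\mapsto m!\,z^{-m-1}$.

If $\alpha_1^*\ne0$, every $c_i$ with $i\ge0$ has a pole at $z=0$, so $x_i-c_i$ is invertible on $W\{z\}$. The same holds for $\partial_i-d_i$, $i<0$, if $\alpha_1\ne0$. Hence \eqref{relations} and \eqref{whit1} force $\psi=0$ in cases (2) and (3). Otherwise write $\psi(v_0)=\Psi u$, where $\Psi$ is the invertible operator
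$$\Psi=\prod_{p_i\in\C,\ c_i\ne0}(c_i-x_i)^{p_i}\prod_{p_i\in\C,\ d_i\ne0}(d_i-\partial_i)^{-p_i-1}.$$
For the indices in the first and in the second product we have, respectively,
$$\big((x_i-c_i)\partial_i-p_i\big)\Psi=(x_i-c_i)\Psi\partial_i,\qquad\big(x_i(\partial_i-d_i)-p_i\big)\Psi=(\partial_i-d_i)\Psi x_i.$$
So solutions of \eqref{whit1} correspond to series $u$ whose coefficients satisfy the relations \eqref{relations} for $\bar p$. Equation \eqref{whit2} then reduces to $u'=-\varpi'u$. In case (1), $\varpi'$ has a pole of order at least two, and comparing lowest powers of $z$ gives $u=0$. If $\varpi=0$, then $u$ is constant, and the space of intertwining operators is $\Hom(\U(\bar p),W)$. This proves the theorem.
\end{proof}

\end{document}
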